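# Part probabilistic cloning and broadcasting of mixed states

Claude

*Autonomous unpublished manuscript*

**Abstract** Duan and Guo showed that pure states can be cloned probabilistically exactly when they are linearly independent. Rui *et al.* found which members of a linearly dependent set can be cloned if the machine may reject the others. Here we solve this problem for every finite set of mixed states and for $M\to N$ cloning. The criterion depends only on the supports of the states. The optimal efficiencies are determined up to a factor independent of $N$, and their decay rates are sums of max-relative entropies along chains of supports. We then characterize the sets that can be broadcast probabilistically to arbitrarily many parties: they consist of mixtures of clonable states of equal efficiency. No fixed number of parties can replace "arbitrarily many", even for three qutrit states.

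## I INTRODUCTION

The no-cloning theorem [1] rules out a machine that copies every quantum state. Exact copies can still be made if the input comes from a known set and the machine may report failure. This is probabilistic quantum cloning (PQC). Duan and Guo [2] proved that it is possible for a set of pure states precisely when the set is linearly independent. Rui, Zhang, Liao and Zhang [3] allowed some efficiencies to vanish, and obtained a criterion for this *part PQC* of linearly dependent pure states.

Less is known about mixed states. Unambiguous discrimination [4,5] is sufficient for PQC, and Rastegin [6] asked whether it is also necessary. Two mixed states are covered by the projective-metric theorem of Reeb, Kastoryano and Wolf [7]. For larger sets, the existence of a transformation has been recast as a matrix feasibility problem [8,9], but we know of no explicit cloning criterion. The recent optimal cloners for mixed states [10] are approximate, and so address a different question.

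Mixed states also admit a weaker form of copying, called broadcasting, in which only the marginals of the output have to be correct. Deterministic broadcasting is possible exactly for commuting states [11,12]. For probabilistic broadcasting, a sufficient condition was given in Ref. [13], and no machine works on all states [14]. In this paper we give necessary and sufficient conditions both for part PQC of mixed states and for their probabilistic broadcasting to arbitrarily many parties.

Section II recalls the earlier criteria and fixes notation. Section III derives the cloning criterion and the efficiencies. Section IV treats broadcasting, and Section V is a summary.

## II EARLIER RESULTS AND NOTATION

Let $\rho_1,\dots,\rho_n$ be distinct states on a space $H$ of finite dimension $d$, with supports $S_1,\dots,S_n$. A unitary operation followed by a measurement, with the successful outcomes kept and the ancilla discarded, is a completely positive, trace-nonincreasing map $\Lambda$. Every such map arises in this way. For $N>M\ge1$, we call $\Lambda$ an $M\to N$ *part cloner* if

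$$\Lambda(\rho_i^{\otimes M})=\gamma_i\,\rho_i^{\otimes N},\qquad (i=1,\dots,n).\tag{1}$$

Its *success set* is $T=\{i:\gamma_i>0\}$, which we assume to be nonempty. Inputs outside $T$ are always rejected.

For pure states and $M=1$, Ref. [3] shows that a success set $T$ is possible exactly when no state in $T$ lies in the span of the other $n-1$ states. The case $T=\{1,\dots,n\}$ is the Duan–Guo theorem. For mixed states, $\rho_j$ can be identified unambiguously exactly when $S_j\not\subseteq\sum_{i\ne j}S_i$ [4]. It follows from Theorem 21 of Ref. [7] that two distinct states can both be cloned exactly when their supports differ.

We use three elementary facts.

**(F1)** For $X,Y\ge0$, we have $\operatorname{supp}X\subseteq\operatorname{supp}Y$ if and only if $X\le aY$ for some $a>0$. Also $\operatorname{supp}(X+Y)=\operatorname{supp}X+\operatorname{supp}Y$. Hence, for a positive map $\Lambda$ and $X,Y_l\ge0$,

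$$\operatorname{supp}X\subseteq\sum_l\operatorname{supp}Y_l\quad\Longrightarrow\quad\operatorname{supp}\Lambda(X)\subseteq\sum_l\operatorname{supp}\Lambda(Y_l).$$

**(F2)** If $i\ne j$ and $S_j\subseteq S_i$, put

$$\lambda_{ji}=\min\{\lambda:\rho_j\le\lambda\rho_i\}=\big\|\rho_i^{-1/2}\rho_j\rho_i^{-1/2}\big\|,$$

with the inverse taken on $S_i$. Then $\lambda_{ji}>1$, because the states are distinct and have equal trace. The corresponding number for $K$ copies is $\lambda_{ji}^K$. The logarithm of $\lambda_{ji}$ is the max-relative entropy [15].

**(F3)** If a nonzero subspace $Z$ is contained in none of $Z_1,\dots,Z_m$, then $Z^{\otimes K}\not\subseteq\sum_lZ_l^{\otimes K}$ for all $K\ge m$.

To see this, choose $v_l\in Z$ and linear functionals $f_l$ with $f_l(v_l)\neq0$ for $l\le K$, such that $f_l$ vanishes on $Z_l$ for $l\le m$. Then $f_1\otimes\dots\otimes f_K$ vanishes on the sum but not on $v_1\otimes\dots\otimes v_K$. For one-dimensional subspaces this is the familiar linear independence of many copies [16].

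## III PART PQC OF MIXED STATES

Fix $M$ and $T$. For $j\in T$ define

$$I_j=\{i:\ i\notin T\ \text{ or }\ S_j\not\subseteq S_i\},\qquad W_j=\sum_{i\in I_j}S_i^{\otimes M}.\tag{2}$$

Write $j\prec i$ if $i,j\in T$ and $S_j\subsetneq S_i$.

We first suppose that a cloner (1) with success set $T$ exists. Let $i,j\in T$ be distinct, with $S_j\subseteq S_i$. Applying $\Lambda$ to $\rho_j^{\otimes M}\le\lambda_{ji}^M\rho_i^{\otimes M}$ gives $\gamma_j\rho_j^{\otimes N}\le\lambda_{ji}^M\gamma_i\rho_i^{\otimes N}$. By (F2),

$$\lambda_{ji}^{\,N-M}\,\gamma_j\le\gamma_i .\tag{3}$$

This is the monotonicity argument of Ref. [7]. If $S_i=S_j$, it gives both $\gamma_j<\gamma_i$ and $\gamma_i<\gamma_j$. Therefore

**(a)** the supports $S_j$, $j\in T$, are pairwise distinct.

Discarding outputs turns $\Lambda$ into an $M\to M+1$ cloner. Applying that cloner repeatedly, each time to $M$ of the available copies, gives an $M\to K$ cloner with success set $T$ for every $K>M$. If $S_j^{\otimes M}\subseteq W_j$ for some $j\in T$, then (F1) applied to this cloner gives

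$$S_j^{\otimes K}\subseteq\sum_{i\in I_j\cap T}S_i^{\otimes K}.$$

No $S_i$ on the right contains $S_j$, so this contradicts (F3) for $K\ge n$. Therefore

**(b)** $S_j^{\otimes M}\not\subseteq W_j$ for every $j\in T$.

Conversely, assume (a) and (b). Let $P_j$ project onto $W_j^\perp$. By (b), $P_j\rho_j^{\otimes M}P_j\neq0$. Let $|e_j\rangle$ be a unit eigenvector for its largest eigenvalue, and put

$$a_{ij}=\langle e_j|\rho_i^{\otimes M}|e_j\rangle\le1,\qquad c=\frac1n\min_{j\in T}a_{jj}>0 .\tag{4}$$

The constant $c$ does not depend on $N$. Since $|e_j\rangle\perp W_j$, condition (a) shows that $a_{ij}=0$ unless $i=j$ or $j\prec i$.

Take any positive numbers $\gamma_j$, $j\in T$, satisfying

$$\gamma_j\le c\quad(j\in T),\qquad \lambda_{ji}^N\gamma_j\le c\,\gamma_i\quad(j\prec i).\tag{5}$$

Such numbers exist, since they can be chosen in decreasing order of the dimension of the support. Define operators on $H^{\otimes N}$ recursively by

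$$\Omega_i=\frac1{a_{ii}}\Big(\gamma_i\rho_i^{\otimes N}-\sum_{j\prec i}a_{ij}\Omega_j\Big),\qquad(i\in T).\tag{6}$$

We claim that $0\le\Omega_i\le\gamma_i\rho_i^{\otimes N}/a_{ii}$. If this holds for all $j\prec i$, then (4) and (5) give

$$0\le\sum_{j\prec i}a_{ij}\Omega_j\le\sum_{j\prec i}\frac{\gamma_j\lambda_{ji}^N}{nc}\,\rho_i^{\otimes N}\le\gamma_i\rho_i^{\otimes N},$$

so it holds for $i$. The measure-and-prepare map

$$\Lambda(X)=\sum_{j\in T}\langle e_j|X|e_j\rangle\,\Omega_j\tag{7}$$

is therefore completely positive. It does not increase the trace, because $\sum_j\operatorname{tr}\Omega_j\le\sum_j\gamma_j/(nc)\le1$. It satisfies (1) for $i\in T$ by (6), and it annihilates $\rho_i^{\otimes M}$ for $i\notin T$. This proves the following theorem.

***Theorem 1*** — Let $N>M\ge1$. The states $\rho_1,\dots,\rho_n$ have an $M\to N$ part cloner with success set $T$ if and only if (a) and (b) hold.

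For distinct pure states there are no inclusions between supports. The criterion then says that, for each $j\in T$, the vector $|\Psi_j\rangle^{\otimes M}$ lies outside the span of the other vectors $|\Psi_i\rangle^{\otimes M}$. With $M=1$ we recover Refs. [2,3].

For mixed states the measurement in (7) need not identify the input. Outcome $j$ may also occur for inputs with larger support, and the subtraction in (6) cancels these errors exactly.

We turn to the optimal efficiencies. For $j\in T$ let

$$\kappa_j=\max_{j=j_0\prec j_1\prec\dots\prec j_s}\ \prod_{t=1}^{s}\lambda_{j_{t-1}j_t},\tag{8}$$

where $s=0$ is allowed and the empty product is $1$. Multiplying the inequalities (3) along a maximizing chain gives $\gamma_j\le\kappa_j^{-(N-M)}$.

For the opposite bound, let $h_j\le n$ be the largest number of elements in a chain starting at $j$. If $j\prec i$, then $h_j\ge h_i+1$ and $\kappa_j\ge\lambda_{ji}\kappa_i$. Hence $\gamma_j=c^{h_j}\kappa_j^{-N}$ satisfies (5). We obtain the following theorem.

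***Theorem 2*** — Assume (a) and (b). For every $N>M$, the inequalities (3) are necessary for the efficiencies of a cloner with success set $T$, and the inequalities (5) are sufficient. The supremum $\gamma_j^{\rm opt}$ of $\gamma_j$ over these cloners satisfies

$$c^{\,n}\,\kappa_j^{-N}\le\gamma_j^{\rm opt}\le\kappa_j^{M}\,\kappa_j^{-N}.\tag{9}$$

A single measure-and-prepare cloner meets all the lower bounds at once.

We have $\kappa_j=1$ exactly when $j$ is maximal for $\prec$. In that case (b) says that $\rho_j^{\otimes M}$ can be identified unambiguously. Every other state in $T$ can be cloned although it cannot be identified, and its efficiency decays exponentially in $N$.

We give two examples with $M=1$ in which every state is to be cloned. Let $|+\rangle=(|0\rangle+|1\rangle)/\sqrt2$, and consider

$$|0\rangle\langle0|,\qquad|+\rangle\langle+|,\qquad\mathbb 1/d.\tag{10}$$

Each pair is clonable. By (b), the triple is clonable for $d\geq3$ but not for $d=2$. So the criterion is not a pairwise one.

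Next take $\rho_1=\operatorname{diag}(1,0,0)$, $\rho_2=\operatorname{diag}(\frac12,\frac12,0)$ and $\rho_3=\operatorname{diag}(\frac12,\frac14,\frac14)$. Conditions (a) and (b) hold, and $\lambda_{12}=\lambda_{23}=\lambda_{13}=2$. The optimal efficiencies are of order $4^{-N}$, $2^{-N}$ and $1$. Either pair containing $\rho_1$ would allow $\gamma_1$ of order $2^{-N}$, so the whole chain is needed in (8).

## IV GENERALIZATION TO BROADCASTING

A $1\to N$ *part broadcaster* is a completely positive, trace-nonincreasing map $\Lambda_N$ such that every one-party marginal of $\Lambda_N(\rho_i)$ equals $\gamma_i\rho_i$. Its success set is again $T=\{i:\gamma_i>0\}$. Unlike a cloner, it cannot simply be iterated: postselecting on one output changes the states of the outputs correlated with it.

We shall prove that the following three statements are equivalent.

**(A)** For every $N\ge2$ there is a $1\to N$ part broadcaster with success set $T$. The efficiencies may depend on $N$.

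**(B)** There are finitely many operators $E_x\ge0$ with $\sum_xE_x\le\mathbb 1$, and states $\omega_x$, such that

$$\sum_x\operatorname{tr}(E_x\rho_i)\,\omega_x=\gamma_i\rho_i,\qquad(i=1,\dots,n),\tag{11}$$

where $\gamma_i>0$ exactly for $i\in T$.

**(C)** There are states $\tau_1,\dots,\tau_m$, with supports $R_\alpha$ and integer *levels* $\ell_\alpha$, such that

- (C1) $\ell_\alpha<\ell_\beta$ whenever $\alpha\neq\beta$ and $R_\alpha\subseteq R_\beta$;
- (C2) $R_\alpha\not\subseteq\sum_{i\notin T}S_i+\sum_{\beta:\,R_\alpha\not\subseteq R_\beta}R_\beta$ for every $\alpha$;
- (C3) each $\rho_i$ with $i\in T$ is a convex combination of states $\tau_\alpha$ of a single level.

### From (C) to (A)

By (C1) and (C2), the family consisting of the $\tau_\alpha$ and the $\rho_i$ with $i\notin T$ satisfies (a) and (b), with $M=1$ and the $\tau_\alpha$ as success set. Fix $N$ and $L>\max_\alpha\ell_\alpha$. For small $\varepsilon>0$, the efficiencies $\varepsilon^{L-\ell_\alpha}$ satisfy (5).

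The resulting cloner sends a mixture $\sum_\alpha p_\alpha\tau_\alpha$ of level $\ell$ to $\varepsilon^{L-\ell}\sum_\alpha p_\alpha\tau_\alpha^{\otimes N}$. This output has the required marginals.

### From (B) to (C)

We use the Frobenius–Victory theorem [17], which we now state. For an entrywise nonnegative square matrix $A$, say that $x$ has *access* to $y$ if $(A^t)_{xy}>0$ for some $t\ge0$. Mutual access divides the indices into classes. Let $r_\alpha$ be the spectral radius of the diagonal block of class $\alpha$. The class $\alpha$ is *distinguished* if $r_\beta<r_\alpha$ for every other class $\beta$ with access to $\alpha$. The theorem has two parts.

1. Each distinguished class has a nonnegative eigenvector $v^\alpha$ with eigenvalue $r_\alpha$, such that $v^\alpha_x>0$ exactly when $x$ has access to $\alpha$.
2. Every nonnegative eigenvector with eigenvalue $\gamma$ is a nonnegative combination of the $v^\alpha$ with $r_\alpha=\gamma$.

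Apply this to $A_{xy}=\operatorname{tr}(E_x\omega_y)$. For each distinguished class with $r_\alpha>0$, normalize $\sum_yv_y^\alpha=1$ and put

$$\tau_\alpha=\sum_yv^\alpha_y\omega_y,\qquad F_\alpha=\sum_{x\in\alpha}E_x .$$

Choose integer levels $\ell_\alpha$ ordered in the same way as the $r_\alpha$, with equal levels for equal values.

For $i\in T$, Eq. (11) shows that $u_x=\operatorname{tr}(E_x\rho_i)$ is a nonnegative eigenvector of $A$ with eigenvalue $\gamma_i$, and that $\rho_i=\gamma_i^{-1}\sum_yu_y\omega_y$. Expanding $u$ in the $v^\alpha$ gives (C3).

Next, $\operatorname{tr}(F_\alpha\tau_\beta)=r_\beta\sum_{x\in\alpha}v^\beta_x$ is positive exactly when $\alpha$ has access to $\beta$. In that case every index with access to $\alpha$ has access to $\beta$, so $R_\alpha\subseteq R_\beta$. Thus $F_\alpha$ annihilates every $R_\beta$ that does not contain $R_\alpha$. By (11) it also annihilates $S_i$ for $i\notin T$. Since $\operatorname{tr}(F_\alpha\tau_\alpha)>0$, we get (C2).

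Finally, let $R_\alpha\subseteq R_\beta$ with $\alpha\ne\beta$. Then $\operatorname{tr}(F_\alpha\tau_\beta)>0$ by (F1), so $\alpha$ has access to $\beta$. Since $\beta$ is distinguished, $r_\alpha<r_\beta$. This gives (C1).

### From (A) to (B)

This is the main step. We borrow the use of powers of the marginal map from Refs. [12,18], and the passage from many receivers to a measurement from Ref. [19]. The new difficulty is that the ratios of the efficiencies may diverge as $N\to\infty$. A single normalized limit would then lose some of the states. We therefore take a separate limit for each efficiency and join the results.

Average $\Lambda_N$ over permutations of its outputs, and call its one-party marginal map $\Phi_N$. There are only finitely many ways to order $n$ efficiencies, with ties allowed. So there are an infinite set $\mathcal N$ of values of $N$ and a fixed partition $T=C_1\cup\dots\cup C_q$ such that, for $N\in\mathcal N$,

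$$\Phi_N(\rho_i)=g_k\rho_i\quad(i\in C_k),\qquad 0=g_0<g_1<\dots<g_q .\tag{12}$$

Here $C_0$ is the complement of $T$, and $g_1,\dots,g_q$ depend on $N$. Put $V_k=\sum_{i\in C_0\cup\dots\cup C_k}S_i$.

Call a subspace $Z$ *stable* if every $\Phi_N$ with $N\in\mathcal N$ maps positive operators supported in $Z$ to operators supported in $Z$. By (F1) it suffices to check this on one positive operator with support $Z$. Each $S_i$ is stable, and so are sums and intersections of stable subspaces.

A positive operator whose one-party marginals are all supported in $Z$ is supported in the tensor power of $Z$. Together with (F1), this gives the following fact.

**(F4)** Let $Z_1,\dots,Z_m$ be stable, and let $X\ge0$ be supported in $\sum_lZ_l$. Then each $K$-party marginal of $\Lambda_N(X)$, $N\in\mathcal N$, is supported in $\sum_lZ_l^{\otimes K}$.

***Lemma*** — Let $1\le k\le q$, and let $\mathcal Z$ be a finite family of stable subspaces. There are finitely many operators $E_x,\sigma_x\ge0$ on $H$ such that

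- (L1) $\sum_x\operatorname{tr}(E_x\rho_i)\,\sigma_x=\rho_i$ for $i\in C_k$;
- (L2) $E_xV_{k-1}=0$;
- (L3) for each $x$ and each $Z\in\mathcal Z$, either $E_xZ=0$ or $\operatorname{supp}\sigma_x\subseteq Z$;
- (L4) each $\operatorname{supp}\sigma_x$ is stable.

*Proof. Step 1: a limiting measurement.* Write $V=V_k$. For $N\in\mathcal N$, choose an integer $t\geq1$ with $(g_{k-1}/g_k)^t\le1/N$. On operators supported in $V$, define

$$\Theta_N=g_k^{-1}\,\Lambda_N\circ(\Phi_N/g_k)^{t}.$$

For $i\in C_k$, the one-party marginal of $\Theta_N(\rho_i)$ is $\rho_i$. For $i\in C_l$ with $l<k$, we have $\operatorname{tr}\Theta_N(\rho_i)\le1/N$.

The sum of all these $\rho_i$ has support $V$. So, for each $K$, the $K$-party marginals of the positive maps $\Theta_N$ form a bounded sequence. Along a diagonal subsequence they converge to positive maps $\Theta^{(K)}$ for all $K$.

For $X\ge0$ supported in $V$, the operators $\Theta^{(K)}(X)$ are permutation invariant and consistent under partial trace. The quantum de Finetti theorem [20] says that such a sequence has the form

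$$\Theta^{(K)}(X)=\int\sigma^{\otimes K}\,d\mu_X(\sigma)\tag{13}$$

for a unique finite positive Borel measure $\mu_X$ on the states of $H$. By uniqueness, $X\mapsto\mu_X$ is additive and positively homogeneous. Hence $\mu_X(B)=\operatorname{tr}(E(B)X)$, where $E$ is a measure whose values are positive operators on $V$. The properties of $\Theta_N$ give

$$\int\sigma\,d\mu_{\rho_i}(\sigma)=\rho_i\quad(i\in C_k),\qquad E(B)V_{k-1}=0\quad\text{for every }B.\tag{14}$$

*Step 2: supports.* For $\mathcal J\subseteq\mathcal Z$, let $B_{\mathcal J}$ be the set of states $\sigma$ for which

$$\{Z\in\mathcal Z:\operatorname{supp}\sigma\not\subseteq Z\}=\mathcal J.$$

These Borel sets partition the state space. Fix $\mathcal J$, put $W=\sum_{Z\in\mathcal J}Z$, and let $X$ be the projector onto $W\cap V$.

The subspace $W\cap V$ is stable, so $(\Phi_N/g_k)^t(X)$ is supported in $W$. By (F4), $\Theta^{(K)}(X)$ is supported in $\sum_{Z\in\mathcal J}Z^{\otimes K}$. By (13), so is $\sigma^{\otimes K}$ for $\mu_X$-almost every $\sigma$. For $K\ge\max(1,|\mathcal J|)$, fact (F3) says that no $\sigma\in B_{\mathcal J}$ has this property. Hence $\mu_X(B_{\mathcal J})=0$.

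Together with (14), this shows that $E(B_{\mathcal J})$ annihilates

$$Y=(W\cap V)+V_{k-1}=(W+V_{k-1})\cap V .$$

The second equality holds because $V_{k-1}\subseteq V$.

*Step 3: finitely many outcomes, defined on all of $H$.* Write $E(d\sigma)=e(\sigma)\,\nu(d\sigma)$, where $\nu=\operatorname{tr}E$ and $e(\sigma)$ is a state on $V$. For $\nu$-almost every $\sigma\in B_{\mathcal J}$, the product $e(\sigma)\otimes\sigma$ lies in the compact set of product states $e\otimes\sigma'$ such that $eY=0$ and $\operatorname{supp}\sigma'\subseteq Z$ for all $Z\in\mathcal Z\setminus\mathcal J$. The convex hull of a compact set in finite dimension is compact. Therefore

$$\int_{B_{\mathcal J}}E(d\sigma)\otimes\sigma=\sum_xE'_x\otimes\sigma_x$$

is a finite sum of nonnegative multiples of such products.

Let $U$ be a complement of $Y$ in $W+V_{k-1}$. Then $U\cap V=0$, so there is a linear projection $p$ of $H$ onto $V$, not necessarily orthogonal, with $pU=0$. Put $E_x=p^\dagger E_x'p$. This operator annihilates $W+V_{k-1}$, and it has the same expectation as $E_x'$ on operators supported in $V$. Collecting the terms for all $\mathcal J$ and using (14) gives (L1)–(L3).

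*Step 4: stable supports.* Keep the $E_x$ fixed. The tuples $(\sigma_x)$ of positive operators satisfying (L1) and (L3) form a nonempty convex set. Choose a tuple in it that maximizes $\sum_x\operatorname{rank}\sigma_x$. Every other tuple $(\sigma_x')$ in the set has $\operatorname{supp}\sigma'_x\subseteq\operatorname{supp}\sigma_x$ for all $x$, since otherwise the midpoint would have larger total rank.

For $N\in\mathcal N$, the tuple $(\Phi_N(\sigma_x)/g_k)$ belongs to the set. It satisfies (L1) by (12), and (L3) because the members of $\mathcal Z$ are stable. Hence $\operatorname{supp}\Phi_N(\sigma_x)\subseteq\operatorname{supp}\sigma_x$, which is (L4). ∎

Apply the Lemma for $k=q,q-1,\dots,1$, and let $\mathcal X_k$ be the set of outcomes obtained for $k$. At each stage take $\mathcal Z$ to consist of the supports of all the $\sigma_y$ already constructed. This is permitted by (L4). Then, for $x\in\mathcal X_l$ and $y\in\mathcal X_k$ with $l<k$, property (L3) gives

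$$\operatorname{tr}(E_x\sigma_y)\neq0\quad\Longrightarrow\quad\operatorname{supp}\sigma_x\subseteq\operatorname{supp}\sigma_y .\tag{15}$$

We join the pieces in the opposite order. Starting from $\Xi_0=0$, define

$$\Xi_k(X)=\Xi_{k-1}(X)+\sum_{y\in\mathcal X_k}\operatorname{tr}(E_yX)\,\eta_y,\qquad\eta_y=s_k\sigma_y-\Xi_{k-1}(\sigma_y),\tag{16}$$

with numbers $s_k>0$ to be chosen. Suppose that $\eta_x\ge0$ and $\operatorname{supp}\eta_x\subseteq\operatorname{supp}\sigma_x$ for all $x\in\mathcal X_l$ with $l<k$. By (15), $\Xi_{k-1}(\sigma_y)$ is positive and supported in $\operatorname{supp}\sigma_y$ for each $y\in\mathcal X_k$. So $0\le\eta_y\le s_k\sigma_y$ once $s_k$ is large enough, and the induction continues.

For $i\in C_k$, property (L1) gives

$$\Xi_k(\rho_i)=\Xi_{k-1}(\rho_i)+s_k\rho_i-\Xi_{k-1}(\rho_i)=s_k\rho_i .$$

By (L2), later stages do not change this value, and every stage annihilates the $\rho_i$ with $i\in C_0$. Now drop the terms of $\Xi_q$ with $\eta_x=0$, absorb $\operatorname{tr}\eta_x$ into $E_x$, and rescale so that $\sum_xE_x\le\mathbb 1$. The result is (B). We have proved the following theorem.

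***Theorem 3*** — For every finite set of states in finite dimension and every nonempty $T$, statements (A), (B) and (C) are equivalent. When they hold, the maps $X\mapsto\sum_x\operatorname{tr}(E_xX)\,\omega_x^{\otimes N}$ broadcast with efficiencies independent of $N$.

### Consequences and examples

Condition (C) involves at most $d$ states. Indeed, if the $\tau_\alpha$ are listed by increasing level, then (C1) and (C2) show that each $R_\alpha$ enlarges the sum of its predecessors. For example, three full-rank qubit states with noncollinear Bloch vectors cannot all be broadcast to arbitrarily many parties.

By contrast, any two states satisfy (C), whether or not they commute. The line through them meets the state space in a segment. Its two endpoints have non-nested supports, since otherwise the segment could be prolonged. They therefore serve as $\tau_1$ and $\tau_2$ on one level.

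Suppose next that all the $\rho_i$ have the same support and $T=\{1,\dots,n\}$. Iterating the map in (11) on $\rho_j\le\lambda_{ji}\rho_i$ gives $\gamma_j^t\le\lambda_{ji}\gamma_i^t$ for all $t$. So the efficiencies coincide, and only one level is used in (C3). Such states can therefore be broadcast to arbitrarily many parties exactly when they are mixtures of one unambiguously distinguishable family.

In general several levels are needed. For $d=3$ the set (10) is clonable, so it satisfies (A). Suppose its members were mixtures of an unambiguously distinguishable family. That family would contain both pure states. Let $E\neq0$ be the measurement operator that identifies $|0\rangle$, so that it annihilates the other members. Then $E\cdot\mathbb 1/3$ is a multiple of $E|0\rangle\langle0|$, which forces $E\propto|0\rangle\langle0|$. But this operator does not annihilate $|+\rangle$, a contradiction.

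Finally, we show that (A) must be required for all $N$. Let $|\psi_1\rangle,|\psi_2\rangle,|\psi_3\rangle$ be $|0\rangle,|1\rangle,|+\rangle$, let $0<p<1$, and consider the qutrit states

$$\rho_i=p\,|\psi_i\rangle\langle\psi_i|+(1-p)\,|2\rangle\langle2|,\qquad(i=1,2,3).\tag{17}$$

Suppose $Np\le1$. Postselect on the qubit subspace $\operatorname{span}\{|0\rangle,|1\rangle\}$. With probability $Np$, give the qubit to a uniformly random party and $|2\rangle$ to the others. Otherwise give $|2\rangle$ to everyone. This broadcasts (17) with efficiency $p$.

Conversely, let $\Lambda_N$ be any part broadcaster for (17). The marginal conditions force $\operatorname{supp}\Lambda_N(\rho_i)\subseteq S_i^{\otimes N}$. Any two of the $S_i$ span $H$, so (F1) gives

$$\operatorname{supp}\Lambda_N(\mathbb 1)\subseteq S_i^{\otimes N}+S_j^{\otimes N}\qquad(i\neq j).$$

For a set $J$ of parties, let $\Pi_J$ project the parties in $J$ onto the qubit subspace and the others onto $|2\rangle$. Then $\Pi_JS_i^{\otimes N}$ is spanned by $w_i=|\psi_i\rangle^{\otimes J}\otimes|2\rangle^{\otimes J^c}$. For $|J|\ge2$ the three $w_i$ are linearly independent, so

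$$\Pi_J\operatorname{supp}\Lambda_N(\mathbb 1)\subseteq\bigcap_{i\ne j}\operatorname{span}\{w_i,w_j\}=0 .$$

Thus, for any input, at most one party is found in the qubit subspace. Summing the $N$ marginal probabilities gives $Np\,\gamma_i\le\gamma_i$. We arrive at the following theorem.

***Theorem 4*** — The states (17) have a $1\to N$ part broadcaster with nonempty success set if and only if $Np\le1$, and in that case all three can be broadcast. In particular, for every $N\geq2$ there are three qutrit states that can be broadcast probabilistically to $N$ parties but not to $N+1$.

## V SUMMARY

We have extended the criterion for part PQC from pure states to all finite sets of mixed states and all $M\to N$ cloners. A subset can be cloned exactly when its supports satisfy (a) and (b). The optimal efficiency of its $j$th state is of order $\kappa_j^{-N}$, with $\kappa_j$ given by (8). Probabilistic broadcasting to arbitrarily many parties is possible exactly for mixtures of clonable states of equal efficiency, and a single measurement then serves every number of parties.

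Two questions remain open. We have not determined the exact prefactor in (9), and we have not characterized broadcasting to a fixed number of parties. Theorem 4 shows that the answer to the second question must depend on that number.
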